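\documentclass[abstract=true, DIV=16, parskip=half]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newcommand{\fO}{\mathcal{O}}
\newtheorem{theorem}{Theorem}

\title{Sorting by block-reversals: a lower bound from pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vspace{-0.6in}
\begin{abstract}
Suppose that a permutation of length $n$ is to be sorted by reversing contiguous blocks, and that each reversal is charged its length. Kozma recently proved that the worst-case cost is $\Omega(n\log^2 n)$, matching the upper bound of Pinter and Skiena. It follows that $\Omega(\log^2 n)$ rounds are needed when disjoint blocks may be reversed in parallel. His proof tracks the entropies of sliding windows of many different widths.

We give a shorter proof that uses neither entropy nor windows. Its potential is a single weighted sum of logarithms of distances between pairs of entries. The effect of a reversal is bounded by a telescoping sum and the inequality $\alpha\beta\le(\alpha^2+\beta^2)/2$.
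\end{abstract}

\textbf{Note:} The theorem and the hard input are due to Kozma~\cite{Kozma}. The contribution of this report is the proof.

\section{Introduction}\label{sec1}

A \emph{block-reversal} selects $\ell$ consecutive entries of a sequence and writes them back in the opposite order. Its cost is $\ell$. For a permutation $S$ of $[n]$, let $B(S)$ be the least total cost of block-reversals that turn $S$ into $(1,2,\dots,n)$, and let $B(n)$ be the largest value of $B(S)$ over all such $S$.

This cost model comes from the study of genome rearrangements. Pinter and Skiena~\cite{PinterSkiena} proposed it and proved $B(n)\in\fO(n\log^2 n)$. The lower bound $\Omega(n\log n)$ is due to Bender, Ge, He, Hu, Pinter, Skiena, and Swidan~\cite{Bender}.

Jel\'{i}nek, Opler, and Pek\'{a}rek~\cite{Jelinek} considered a parallel version, \emph{block-partition sorting}. Here one round cuts the whole sequence into blocks and reverses each of them. Charge $n$ per round and write $P(n)$ for the worst-case cost. Their results place $P(n)$ between $\Omega(n\log n)$ and $\fO(n\log^2 n)$.

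\paragraph{The complexity of sorting.}
The blocks of a round have total length $n$, so $B(n)\le P(n)$. The following theorem therefore shows that both quantities are $\Theta(n\log^2 n)$.

\begin{theorem}[Kozma~\cite{Kozma}]\label{thm}
$B(n)\in\Omega(n\log^2 n)$.
\end{theorem}

Kozma colors the entries and adds up the color entropies of all windows whose width is a power of two up to $\sqrt n$. To analyze a reversal, he decomposes the entropy of each window, bounds the error term by concavity, cancels the main terms between windows at opposite ends of the block, and sums the errors over all widths.

We return instead to the idea behind the $\Omega(n\log n)$ bound of Bender et al.~\cite{Bender}, which is to sum the logarithms of the distances between paired entries. They use a fixed matching. We use \emph{all} pairs of equal color, with weights that depend on the \emph{current} order, and these weights supply the second logarithmic factor. The proof below is self-contained.

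Fix any $n\ge 4$ and let $m=\lfloor\sqrt n\rfloor$. The \emph{color} of an entry is its value modulo $m$, so each of the $m$ colors occurs at least $m$ times. The hard input lists the values one color after another:
\[
S=(1,\,m+1,\,2m+1,\,\dots,\;\;2,\,m+2,\,2m+2,\,\dots,\;\;\dots,\;\;m,\,2m,\,3m,\,\dots).
\]
For $n=m^2$ this is the matrix transposition used in~\cite{Kozma}, which is also a classical hard input for permuting in external memory~\cite{Floyd}.

\paragraph{Potential.}
By a \emph{pair} we mean a set of two entries of the same color. In the current order of the sequence, each pair has two distances:
\begin{align*}
d&=1+\text{the number of entries between the two},\\
t&=1+\text{the number of entries \emph{of their color} between the two}.
\end{align*}
Give the pair the \emph{weight} $w(t)=\ln(1+1/t)$, and define
\[
\Phi=\sum_{\text{pairs}} w(t)\,\ln d .
\]
The weights are roughly $1/t$, and are chosen so that they telescope: for integers $a\ge1$ and $s\ge0$,
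\begin{equation}\label{eq:tel}
\sum_{t=a}^{a+s-1}w(t)=\ln\Bigl(1+\frac sa\Bigr).
\end{equation}

In any order, the $i$-th and $j$-th occurrences of a color, with $i<j$, form a pair with $t=j-i$. By~\eqref{eq:tel}, the pairs of a color that occurs $k\geq m$ times thus have total weight
\[
\sum_{j=1}^k\sum_{t=1}^{j-1}w(t)=\sum_{j=1}^k\ln j\;\ge\;\ln (m!).
\]
Every pair has $d=t$ in the input, and $d=mt$ in the sorted sequence. Sorting therefore raises the potential by exactly $\ln m$ times the total weight, so
\begin{equation}\label{eq:gap}
\Phi_{\mathrm{final}}-\Phi_{\mathrm{init}}\;\ge\; m\cdot\ln(m!)\cdot\ln m\;\in\;\Omega(n\log^2 n).
\end{equation}

\paragraph{Change in pairs due to a block-reversal.}
We now show that reversing a block $R$ of length $\ell$ changes $\Phi$ by $\fO(\ell)$. Let $s_c$ be the number of entries of color $c$ in $R$, so that $\sum_c s_c=\ell$.

If the two entries of a pair are both inside $R$ or both outside $R$, then the set of entries between them stays the same, and so do $d$ and $t$. We group the remaining pairs by their entry outside $R$.

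Fix an entry $y$ outside $R$. Let $c=c(y)$ be its color, and put
\begin{align*}
u=u(y)&=1+\text{the number of entries between $y$ and $R$},\\
a=a(y)&=1+\text{the number of entries of color $c$ between $y$ and $R$}.
\end{align*}
Both before and after the reversal, $y$ forms $s_c$ pairs with entries of $R$. Their $t$-values are $a,a+1,\dots,a+s_c-1$, and their $d$-values lie between $u$ and $u+\ell$ (see Figure~\ref{fig}). By~\eqref{eq:tel} their total weight is $W=\ln(1+s_c/a)$, so at both times their contribution to $\Phi$ lies between $W\ln u$ and $W\ln(u+\ell)$. Hence it changes by at most
\begin{equation}\label{eq:one}
\ln\Bigl(1+\frac{s_c}{a}\Bigr)\,\ln\Bigl(1+\frac{\ell}{u}\Bigr)
\;\le\;
\frac12\ln^2\Bigl(1+\frac{s_c}{a}\Bigr)+\frac12\ln^2\Bigl(1+\frac{\ell}{u}\Bigr).
\end{equation}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=0.7cm,y=1cm]
  \draw[thick] (5.5,-0.28) rectangle (12.5,0.28);
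  \draw[thick] (5.5,-1.18) rectangle (12.5,-0.62);
  \foreach \i in {1,...,14} {
    \draw (\i,0) circle (3pt);
    \draw (\i,-0.9) circle (3pt);
  }
  \foreach \i in {1,3,6,7,10,14} {\fill (\i,0) circle (3pt);}
  \foreach \i in {1,3,8,11,12,14} {\fill (\i,-0.9) circle (3pt);}
  \node[left] at (0.4,0) {before};
  \node[left] at (0.4,-0.9) {after};
  \node at (1,0.45) {$y$};
  \node at (9,0.55) {$R$};
\end{tikzpicture}
\caption{Entries of the color of $y$ are filled. Here $\ell=7$, $s_c=3$, $u=5$ and $a=2$. The pairs joining $y$ to $R$ have $t=2,3,4$ at both times, while their $d$-values change from $5,6,9$ to $7,10,11$.}
\label{fig}
\end{figure}

\paragraph{Summing over all entries.}
Distinct entries on the same side of $R$ have distinct labels $(c,a)$, and also distinct values of $u$. As $R$ has two sides, summing~\eqref{eq:one} over all $y$ bounds the change in potential by
\[
|\Delta\Phi|\;\le\;\sum_c\sum_{a\ge1}\ln^2\Bigl(1+\frac{s_c}{a}\Bigr)+\sum_{u\ge1}\ln^2\Bigl(1+\frac{\ell}{u}\Bigr).
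\]
The sums over $a$ and $u$ have the same form. Since the summands are non-increasing, for every $s\ge0$ we have
\[
\sum_{j\ge1}\ln^2\Bigl(1+\frac sj\Bigr)\le\int_0^\infty\ln^2\Bigl(1+\frac sz\Bigr)\,\mathrm{d}z=Ks,
\qquad\text{where}\quad K=\int_0^\infty\ln^2\Bigl(1+\frac1z\Bigr)\,\mathrm{d}z .
\]
The constant $K$ is finite, because its integrand is $\fO(\ln^2 z)$ near $0$ and is at most $1/z^2$ everywhere. Thus
\[
|\Delta\Phi|\;\le\;K\sum_c s_c+K\ell\;=\;2K\ell .
\]
Every sequence of reversals that sorts $S$ therefore costs at least $(\Phi_{\mathrm{final}}-\Phi_{\mathrm{init}})/(2K)$, which is $\Omega(n\log^2 n)$ by~\eqref{eq:gap}. This proves Theorem~\ref{thm}. \qed

\paragraph{Remark.}
Substituting $x=\ln(1+1/z)$ and integrating by parts gives $K=\int_0^\infty \frac{2x}{\mathrm{e}^x-1}\,\mathrm{d}x=\pi^2/3$. Hence
\[
B(n)\;\ge\;\Bigl(\frac{3}{8\pi^2}-o(1)\Bigr)\,n\ln^2 n .
\]
The constant is about $0.038$, compared with about $0.027$ from the estimates in~\cite{Kozma}. Also, the bound $|\Delta\Phi|\le 2K\ell$ does not depend on how the colors were chosen. Every coloring therefore yields an instance-specific lower bound $B(T)\ge|\Phi(T)-\Phi(1,\dots,n)|/(2K)$ for every permutation $T$.

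\end{document}
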